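# A one-identity proof of Hölder stability for parabolic sources independent of one space variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imanuvilov, Kian and Yamamoto proved conditional Hölder stability for a source factor $f(x',t)$ in a parabolic equation on a cylinder, from Cauchy data on the base and on part of the side. We give a short self-contained proof. One extra term in the Carleman multiplier produces the weighted norm of $f$ directly, with an arbitrarily large constant. No Carleman estimate, elliptic estimate or weight-function lemma is quoted. The proof uses weaker norms than the original and gives uniqueness on the whole space-time domain.

## 1. The theorem and previous work

### Setting

Let $n\ge2$, let $D\subset\mathbb R^{n-1}$ be a bounded Lipschitz domain, and let $\Gamma\subset\partial D$ be non-empty and relatively open. Write $x=(x',z)$ and
$$\Omega=D\times(0,\ell),\qquad I=(-\delta,\delta),\qquad Q=\Omega\times I .$$
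Functions are real-valued. The operators $\nabla$, $\operatorname{div}$, $\Delta$ and the Hessian act in $x$ only. As usual, $H^{2,1}(Q)=L^2(I;H^2(\Omega))\cap H^1(I;L^2(\Omega))$.

We consider $u$ with $u,u_z\in H^{2,1}(Q)$ and
$$Lu:=u_t-\Delta u-p_0(x',t)u=R(x,t)f(x',t)\ \text{ in }Q,\qquad u=u_z=0\ \text{ on }\{z=0\},\tag{1}$$
where
$$R\in L^\infty(Q),\qquad |p_0|,\ |R_z|\le\Lambda,\qquad |R(x',0,t)|\ge r>0 .\tag{2}$$

Let $\Sigma=\partial Q\setminus\{z=0\}$, and let $\Sigma_\Gamma=\Gamma\times(0,\ell)\times I$ be the observed part of $\Sigma$. Put
$$[y]^2=y^2+|\nabla y|^2+y_t^2\ \text{ on }\partial\Omega\times I,\qquad [y]^2=y^2+|\nabla y|^2\ \text{ on }\{t=\pm\delta\}.$$
On $\partial\Omega\times I$, the symbol $y_t$ means the time derivative of the trace. The data norm and the a priori norm are
$$\mathcal D_1=\Big(\int_{\Sigma_\Gamma}[u_z]^2\Big)^{1/2}\ \le\ \mathcal M_1=\Big(\int_{\Sigma}[u_z]^2\Big)^{1/2}.$$

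**Theorem 1.** *For every compact set $K\subset(D\cup\Gamma)\times I$ there are $\theta\in(0,1)$ and $C>0$ such that*
$$\|f\|_{L^2(K)}\le C\,\mathcal M_1^{1-\theta}\,\mathcal D_1^{\theta}$$
*whenever (1) and (2) hold and $\mathcal M_1<\infty$. The exponent $\theta$ depends only on $Q,\Gamma,K$, and $C$ depends also on $\Lambda,r$. In particular, $\mathcal D_1=0$ implies $f=0$ a.e. in $D\times I$.*

### The best previous result

Coefficients and sources independent of one space variable were studied with other data in [GK] and [KY]. For the present data, the result is Theorem 1.1 of Imanuvilov, Kian and Yamamoto [IKY], and I know of no other proof of it.

That theorem assumes that $\partial D$ is smooth and $R\in C^1([0,\ell];L^\infty(D\times I))$. Its data norm $\mathcal D(u)$ and its a priori bound $M$, defined in (1.7) and (1.6) of [IKY], also contain $H^2$ boundary norms of $u_z$. They satisfy $\mathcal D_1\le\mathcal D(u)$ and $\mathcal M_1^2\le M^2+M$. The conclusion is
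$$\|f\|_{L^2(D_0\times(-\delta_0,\delta_0))}\le C\,\mathcal D(u)^\theta,$$
where $D_0$ is a subdomain adjacent to $\Gamma$ with $\overline{D_0}\subset D\cup\Gamma$, in two cases:

- (i) for every such $D_0$ and *some* $\delta_0\in(0,\delta)$;
- (ii) for every $\delta_0\in(0,\delta)$ and *some* such $D_0$.

Theorem 1 with $K=\overline{D_0}\times[-\delta_0,\delta_0]$ gives this estimate for every $D_0$ and every $\delta_0$, so it contains both parts. It also gives uniqueness in all of $D\times I$. Corollary 1.1 of [IKY] gives uniqueness in $D$ at $t=0$, and uniqueness in $D$ on a time interval is left open there.

In [IKY] the last condition in (2) is written as $R(x',0,t)\ne0$ on $\overline D\times\overline I$, and it is used after their (3.16) as a uniform lower bound. The two forms agree when $R(\cdot,0,\cdot)$ is continuous. In general, mere non-vanishing does not suffice: for $u=z^2$, $p_0=0$ and $R=R(x',t)$, the function $f=-2/R$ need not be locally square integrable.

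### What is new

The proof in [IKY] quotes two results: the weight function of [I], which rests on Morse functions, and the classical parabolic Carleman estimate. It then needs five further steps:

1. an elliptic $H^2$ estimate, to put all second derivatives into the Carleman estimate;
2. a reflection across $z=0$;
3. a weighted trace inequality for $u_{zz}$ on $z=0$;
4. a dominated convergence argument, to absorb the source;
5. a choice of three coupled parameters, and a separate argument for (ii).

All five steps disappear here. We run the computation behind the classical Carleman estimate once, on the original cylinder, with the extra term $2Nw_z$ in the multiplier. In the interior this term is of lower order. On $z=0$ it produces $Nw_z^2$, where $N$ is as large as we please. This removes steps 1–4.

Step 5 disappears because we work near one point of $K$ at a time. The weight is then built from a squared distance composed with a diffeomorphism, and Morse functions are not needed either.

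The complete proof is in Sections 2–4. Apart from calculus, it uses only traces, density of smooth functions, and the embedding $H^{2,1}(Q)\subset C(\overline I;H^1(\Omega))$.

**Borrowed ideas.** Differentiating in the variable on which $f$ does not depend is due to Bukhgeim and Klibanov [BK]. Conjugating the operator and exponentiating the weight are standard [FI, Y]. Keeping boundary terms instead of using cut-offs follows [HIY] and [IKY]. The multiplier $w_z$ is of Rellich type [R]. For the wave equation, the analogous multiplier $w_t$ is used to bound an initial velocity in [IY] and [BBE]. Moving a critical point by a diffeomorphism is a device from [FI], and Lemma 2 reproves the homogeneity lemma of [M, §4].

## 2. The weight

**Lemma 2.** *Let $U\subset\mathbb R^{n-1}$ be open and connected, with $U\not\subset\overline D$. Let $x_0\in\overline D$ and $\varepsilon>0$ satisfy $B(x_0,3\varepsilon)\subset U$. Then there is a smooth $h\ge0$ on $\mathbb R^{n-1}$ with*
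$$\nabla h\neq0\ \text{ on }\overline D,\qquad h(x_0)<\varepsilon^2,\qquad h\ge4\varepsilon^2\ \text{ outside }U .$$

*Proof.* Pick $b\in U\setminus\overline D$, and let $V$ be the component of $U\setminus\{x_0\}$ containing $b$. Then $x_0\in\overline V$, since otherwise $V$ would be a proper open and closed subset of $U$. Pick $a\in V$ with $|a-x_0|<\varepsilon$.

The diffeomorphisms of $\mathbb R^{n-1}$ that equal the identity outside $V$ form a group acting on $V$. Its orbits are open: if $\chi\in C_c^\infty(V)$, $\chi(c)=1$ and $|\eta|\sup|\nabla\chi|<1$, then $x'\mapsto x'+\chi(x')\eta$ belongs to the group and sends $c$ to $c+\eta$. Since $V$ is connected, it is a single orbit. So some $F$ in the group satisfies $F(b)=a$.

Put $h=|F-a|^2$. Its only critical point is $b\notin\overline D$. Outside $V$ it equals $|x'-a|^2$, which gives the two inequalities. ∎

## 3. The weighted estimate

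**Proposition 3.** *Let $\rho\in C^\infty(\overline Q)$ satisfy $\nabla\rho\ne0$ on $\overline Q$ and $\rho_z=0$ on $\{z=0\}$. There is $\lambda>0$, depending only on $\rho$, such that $\varphi=e^{-\lambda\rho}$ has the following property. For every $N>0$ there are $C,s_0\ge1$, depending only on $\rho,N,\Lambda$, such that*
$$N\int_{D\times I}\big(y_z^2e^{2s\varphi}\big)\big|_{z=0}\ \le\ \int_Q|Ly|^2e^{2s\varphi}+Cs^3\int_\Sigma[y]^2e^{2s\varphi}\tag{3}$$
*for all $s\ge s_0$ and all $y\in H^{2,1}(Q)$ with $y=0$ on $\{z=0\}$ and $\int_\Sigma[y]^2<\infty$.*

*Proof.* **Step 1: choice of $\lambda$.** Using the operator norm for the Hessian $\rho''$, put
$$\kappa=1+\max\|\rho''\|,\qquad\lambda=\frac{3\kappa}{\min|\nabla\rho|^2},\qquad\mu=3\kappa\lambda\varphi .$$
We have
$$\varphi''(\xi,\xi)=\lambda\varphi\big(\lambda(\nabla\rho\cdot\xi)^2-\rho''(\xi,\xi)\big).$$
This is at least $-\kappa\lambda\varphi|\xi|^2$ for every $\xi$. It is at least $2\kappa\lambda\varphi|\xi|^2$ for $\xi=\nabla\varphi$, which is non-zero and parallel to $\nabla\rho$. Hence there is $c>0$ such that, on $\overline Q$,
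$$2\varphi''(\xi,\xi)+\mu|\xi|^2\ge c|\xi|^2,\qquad 2\varphi''(\nabla\varphi,\nabla\varphi)-\mu|\nabla\varphi|^2\ge c .\tag{4}$$

**Step 2: the multiplier.** Let $s\ge1$ and $w=e^{s\varphi}y$. With $e_n$ the unit vector in the $z$-direction, define
$$X=s\nabla\varphi+Ne_n,\qquad T=\partial_t+2X\cdot\nabla,\qquad q=s^2|\nabla\varphi|^2,\qquad m=s(\Delta\varphi+\mu),$$
$$S=\Delta w+qw,\qquad A=Tw+mw,\qquad Z=|\nabla w|^2+s^2w^2 .$$
The term $Ne_n$ is the only departure from the classical computation. Differentiating $y=e^{-s\varphi}w$ gives
$$-e^{s\varphi}Ly=S-A+2Nw_z+(s\mu+s\varphi_t+p_0)w .$$
Therefore
$$-SA\le\tfrac14(S-A)^2\le|Ly|^2e^{2s\varphi}+CZ .\tag{5}$$

**Step 3: the identity.** Put $E=\frac12(|\nabla w|^2-qw^2)$. For smooth $w$, the product rule gives
$$\begin{aligned}
-SA&=-\operatorname{div}(A\nabla w)+\nabla w\cdot\nabla A-qwA,\\
\nabla w\cdot\nabla A&=\tfrac12T|\nabla w|^2+2s\varphi''(\nabla w,\nabla w)+m|\nabla w|^2+w\nabla m\cdot\nabla w,\\
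qwA&=\tfrac12T(qw^2)-\tfrac12(Tq)w^2+mqw^2,\\
TE&=E_t+\operatorname{div}(2EX)-2sE\Delta\varphi .
\end{aligned}$$
Combine these lines and integrate. With $\nu$ the outer normal of $\Omega$, we get
$$-\int_QSA=\int_QG+\int_{\partial\Omega\times I}(2EX-A\nabla w)\cdot\nu+\Big[\int_\Omega E\Big]_{t=-\delta}^{t=\delta},\tag{6}$$
where
$$G=2s\varphi''(\nabla w,\nabla w)+2s\mu E+\tfrac12(Tq)w^2+w\nabla m\cdot\nabla w .$$

Identity (6) also holds for our $w$. Indeed, on an interval $I'\Subset I$ it extends by density to $H^1(I';H^2(\Omega))$, so it holds for the mollifications of $w$ in $t$. These converge to $w$ in $H^{2,1}(\Omega\times I')$, hence in $C(\overline{I'};H^1(\Omega))$. The time derivatives of their traces converge in $L^2(\partial\Omega\times I')$, by the boundary hypotheses on $y$. So every term passes to the limit, and we then let $I'$ increase to $I$.

**Step 4: the signs.** We have $\frac12Tq=2s^3\varphi''(\nabla\varphi,\nabla\varphi)+O(s^2)$ and $\nabla m=O(s)$. By (4),
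$$\begin{aligned}G&\ge s\big(2\varphi''(\nabla w,\nabla w)+\mu|\nabla w|^2\big)+s^3\big(2\varphi''(\nabla\varphi,\nabla\varphi)-\mu|\nabla\varphi|^2\big)w^2-CZ\\&\ge(cs-C)Z .\end{aligned}$$

On $\{z=0\}$ we have $w=w_t=0$, $\nabla w=w_ze_n$, $\nu=-e_n$ and $X\cdot e_n=N$. Thus $2E=w_z^2$ and $A=2Nw_z$, and
$$(2EX-A\nabla w)\cdot\nu=-Nw_z^2+2Nw_z^2=Ny_z^2e^{2s\varphi}.$$

All other boundary integrands in (6) are at most $Cs^3[y]^2e^{2s\varphi}$ in absolute value. This follows from $|X|\le Cs$, from $|\nabla w|+s|w|\le Cs[y]e^{s\varphi}$, and from $|A|\le Cs^2[y]e^{s\varphi}$ on $\partial\Omega\times I$.

Inserting these facts and (5) into (6) gives
$$N\int_{D\times I}\big(y_z^2e^{2s\varphi}\big)\big|_{z=0}+(cs-C)\int_QZ\le\int_Q|Ly|^2e^{2s\varphi}+Cs^3\int_\Sigma[y]^2e^{2s\varphi}.$$
For $s\ge C/c$ this implies (3). ∎

## 4. Proof of Theorem 1

**Differentiate in $z$.** Let $y=u_z$. Then $y=0$ on $\{z=0\}$ and $u=\int_0^zy\,d\zeta$, so (1) reads
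$$\int_0^z(y_t-\Delta_{x'}y-p_0y)\,d\zeta=y_z+Rf .$$
For a.e. $(x',t)$, each term is absolutely continuous in $z$. Differentiating in $z$, and also setting $z=0$, we obtain
$$Ly=R_zf,\qquad y_z(x',0,t)=-R(x',0,t)f(x',t).\tag{7}$$
In particular $f\in L^2(D\times I)$, by (2) and the trace theorem.

**Choose the weight.** Let $U$ be the component of the open set $\mathbb R^{n-1}\setminus(\partial D\setminus\Gamma)$ that contains the connected set $D\cup\Gamma$. It contains a ball around a point of $\Gamma$, so $U\not\subset\overline D$.

Fix $(x_0,t_0)\in K$. Choose $\varepsilon>0$ with $B(x_0,3\varepsilon)\subset U$ and $2\varepsilon\le\min(\ell,\delta-|t_0|)$. With $h$ from Lemma 2, put
$$\rho=h(x')+z^2+(t-t_0)^2 .$$
Proposition 3 applies to $\rho$. Let $\varphi=e^{-\lambda\rho}$ be its weight, and put
$$\varphi_0(x',t)=\varphi(x',0,t),\qquad\sigma_0=e^{-\lambda\varepsilon^2},\qquad\sigma_1=e^{-4\lambda\varepsilon^2}<\sigma_0 .$$
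Then:

- $\varphi\le\varphi_0\le1$ everywhere.
- $\varphi\le\sigma_1$ on $\Sigma\setminus\Sigma_\Gamma$, because there $x'\notin U$, or $z=\ell$, or $t=\pm\delta$.
- $W=\{\varphi_0>\sigma_0\}$ is a relatively open neighbourhood of $(x_0,t_0)$ in $\overline D\times I$.

**Absorb the source.** Apply (3) with $N=(1+\ell\Lambda^2)/r^2$. By (7), (2) and the first two properties,
$$(1+\ell\Lambda^2)\int_{D\times I}f^2e^{2s\varphi_0}\le\ell\Lambda^2\int_{D\times I}f^2e^{2s\varphi_0}+Cs^3\big(e^{2s}\mathcal D_1^2+e^{2s\sigma_1}\mathcal M_1^2\big).\tag{8}$$
Cancel the common term, restrict the remaining integral to $W$, and divide by $e^{2s\sigma_0}$. Put $\gamma=(\sigma_0-\sigma_1)/2$ and use $s^3\le Ce^{2\gamma s}$. This gives
$$\|f\|_{L^2(W)}\le C\big(e^{s}\mathcal D_1+e^{-\gamma s}\mathcal M_1\big)\qquad(s\ge s_0).\tag{9}$$

**Optimize.** Finitely many sets $W$ cover $K$. So (9) holds with $K$ in place of $W$, with the smallest $\gamma$ and the largest $s_0$.

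If $\mathcal D_1=0$, let $s\to\infty$. Otherwise take
$$s=s_0+\frac1{1+\gamma}\log\frac{\mathcal M_1}{\mathcal D_1}\ \ge s_0 .$$
This proves the estimate with $\theta=\gamma/(1+\gamma)$. Uniqueness follows because compact sets exhaust $D\times I$. ∎

## 5. Complements

Nothing in this section is needed for Theorem 1.

### The coefficient problem

Let $v_t=\Delta v+p(x',t)v$ and $\tilde v_t=\Delta\tilde v+\tilde p(x',t)\tilde v$ in $Q$, with $v,v_z,\tilde v,\tilde v_z\in H^{2,1}(Q)\cap L^\infty(Q)$. Suppose that $v=\tilde v=g_0$ and $v_z=\tilde v_z$ on $\{z=0\}$. Form $\mathcal D_1$ and $\mathcal M_1$ from $u=v-\tilde v$.

**Corollary 4.** *Let $D_0\subset D$ be a domain whose closure lies in $D\cup\Gamma$ and meets $\Gamma$. Let $O$ be an open neighbourhood of $\overline{D_0}$, and let $0<\delta_0<\delta$. Assume that*
$$|g_0|\ge r>0\ \text{ on }(O\cap D)\times I,\qquad |p|,\ |\tilde p|,\ |\tilde v_z|,\ \mathcal M_1\le M .$$
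*Then $\|p-\tilde p\|_{L^2(D_0\times(-\delta_0,\delta_0))}\le C\mathcal D_1^\theta$, where $C$ and $\theta\in(0,1)$ depend only on $Q,\Gamma,D_0,O,\delta_0,r,M$.*

*Proof.* The function $u$ solves (1) with $p_0=p$, $R=\tilde v$ and $f=p-\tilde p$, and we may take $\Lambda=M$. If $O\supset D$, apply Theorem 1.

In general, repeat Section 4 with $U$ the component of $O\setminus(\partial D\setminus\Gamma)$ containing $\overline{D_0}$. On $(D\setminus U)\times I$ we have $\varphi_0\le\sigma_1$ and $|f|\le2M$. So (8) holds with both integrals taken over $(U\cap D)\times I$ and with $M$ in place of $\mathcal M_1$. Since $W\subset U\times I$, the rest is unchanged. ∎

Theorem 1.2 of [IKY] is proved by applying their Theorem 1.1 to the same $u,R,f$. That reduction uses a priori bounds on the solutions and a lower bound for $|g_0|$ on all of $D\times I$. Corollary 4 therefore contains everything it gives.

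The printed statement of that theorem differs from what the reduction uses in two ways. First, it asks for the lower bound only on $\overline{D_0}\times\overline I$. If $g_0$ is continuous on $\overline D\times\overline I$, this gives our hypothesis on some $O$. For discontinuous $g_0$ we do assume the bound on a neighbourhood. Second, it does not repeat the a priori bounds. Some such bound is necessary, as the following example shows.

**Example.** Take $D=(0,1)$, $\Gamma=\{0\}$, $\ell=1/8$, $\tilde p=0$ and $\tilde v=1$. Let $p_k(\xi)=1-\exp(-(2\xi)^k)$, so that $0\le p_k\le1$ on $D$. For $(\xi,z)\in\mathbb C^2$, solve d'Alembert's integral equation
$$v_k(\xi,z)=1-\frac{z^2}2\iint_{0<\alpha<1-|\beta|}(p_kv_k)(\xi+i\beta z,\alpha z)\,d\alpha\,d\beta$$
by iteration. On $|\xi|+|z|\le a$, the $j$-th term of the series is bounded by $P^j|z|^{2j}/(2j)!$, where $P=\max_{|\xi|\le a}|p_k|$. So $v_k$ is entire and real on $\mathbb R^2$, and it solves $\Delta v_k+p_kv_k=0$ with Cauchy data $(1,0)$ on $z=0$.

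For $a=1/4$ we have $P\to0$ as $k\to\infty$. By Cauchy's inequalities, $v_k-1\to0$ with all derivatives on $\Gamma\times[0,\ell]$. Thus the data tend to zero, although $p_k\to1$ on $(1/2,1)$.

### The cost of the inverse problem

Let $g\in H^{2,1}(D\times I)$ solve $g_t=\Delta_{x'}g+p_0g$. Then $u=z^2g/2$ solves (1) with $R=1$ and $f=-g$. So every proof of the theorem also proves Hölder stability for the lateral Cauchy problem with an arbitrary bounded potential.

The standard proof of that special case rests on the computation of Section 3 with $N=0$; see [Y]. The proof above obtains the full inverse source theorem from the same computation, at the cost of the single term $Ne_n$.
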